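\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{pt}{Part}

\def\ex{\mathbf{E}}
\def\pr{\mathbf{Pr}}
\def\var{\mathbf{Var}}
\newcommand{\real}{\mathbb R}
\newcommand{\cir}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\nRG}{G(\cX;r)}

\title{On the Width of the Critical Window of Monotone Properties in Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
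We prove that in a random geometric graph on a closed manifold or a smooth domain
of dimension $d\ge2$, every monotone property with threshold at $nr^d=\lambda$
appears within a window of relative width $O(\log(2+\lambda^{-1}\log n)/\log n)$.
Cliques show that this is optimal for $\lambda=O(\log n)$. In particular, in that
range the window has bounded length on the scale $nr^d$, as it does for connectivity.
\end{abstract}

\section{Introduction and known results on thresholds of Random Geometric Graphs.}\label{sec:intro}

\emph{Random geometric graphs} are a standard model of wireless networks, and a
large part of their theory asks at which radius a given property appears (see the
book of Penrose~\cite{Pen03}). We begin by recalling what is known about how
abruptly this happens.

Let $\cX=(X_1,\ldots,X_n)$ be independent random points with a common law in a
metric space. The graph $\nRG$ has vertex set $\{1,\ldots,n\}$, and $i$ is adjacent
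to $j$ when $\dist(X_i,X_j)\le r$. Asymptotic notation refers to $n\to\infty$, we
write a.a.s.\ for ``with probability tending to $1$'', and $\log$ is the natural
logarithm. The best understood property is connectivity.

\begin{prop}[Penrose~\cite{Pen97}]\label{prop:known}
For uniform points in the unit torus $[0,1)^2$, let $r_c$ be the least $r$ for which
$\nRG$ is connected. Then $\pr(\pi nr_c^2-\log n\le x)\to\exp(-e^{-x})$ for every
$x\in\real$.
\end{prop}

Thus connectivity appears in a window of constant length on the scale $nr^2$, that
is, of relative width $\Theta(1/\log n)$. D\'\i az, Mitsche and
P\'erez-Gim\'enez~\cite{DMP08} described the graph inside this window. They showed
that a component of fixed size $\ell\ge2$ is present with probability
$\Theta(1/\log^{\ell-1}n)$, and deduced a new proof that the last obstruction to
connectivity is an isolated vertex. Penrose and Yang~\cite{PY22} obtained precise
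asymptotics for such components in all dimensions and in smooth domains. A window of
constant length is also known for Hamiltonicity~\cite{BBKMW11,MPW11}. Each of these
windows was found by identifying the last obstruction, and for most properties no
such description is available.

For the binomial random graph there is a general theory. Every monotone property has
a threshold~\cite{BT87}, its window obeys a universal bound~\cite{FK96}, and coarse
thresholds have local causes~\cite{Fri99}. The optimal form of the universal bound,
conjectured in~\cite{FK96}, was recently announced in~\cite{Ope26}.

Much less has been published for geometric graphs (see the survey~\cite{Per25}).
McColm~\cite{McC04} proved that thresholds exist in dimension one.
Narayanan~\cite{Nar26} proved this for tori, spheres and cubes of any fixed
dimension, even for properties that depend on the vertex labels. His argument bounds
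the relative width of the window by a constant. Goel, Rai and
Krishnamachari~\cite{GRK05} showed that in $[0,1]^d$ the window has length
$O(n^{-1/2}\log^{3/4}n)$ for $d=2$ and $O((\log n/n)^{1/d})$ for $d\ge3$. These
lengths are at least of the order of the connectivity radius itself, so they give no
sharpness at or below that radius. Bradonji\'c and Perkins~\cite{BP14} characterized
sharp thresholds for properties that are monotone under the addition of
\emph{vertices}, a class which contains neither connectivity nor Hamiltonicity.

Here we determine the optimal universal bound on the window, for thresholds up to
the order of the connectivity radius. It shows that the constant length in
Proposition~\ref{prop:known} is shared, as an upper bound, by \emph{all} monotone
properties in this range. The result holds on every closed manifold and every smooth
domain, with any smooth positive density. So the space needs no symmetry, in
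contrast with the role of symmetry in~\cite{FK96}. Smoothness does matter: the
result is false in the unit square.

\section{Definitions and statements of results}\label{sec:results}

Fix $d\ge2$. A \emph{smooth space} is a set $\cM$ of one of the following two kinds,
together with a probability measure $\nu$ that has a smooth, strictly positive density:
\begin{itemize}
\item a compact connected $d$-dimensional Riemannian manifold without boundary, with
the geodesic distance;
\item the closure of a bounded connected open subset of $\real^d$ with smooth
boundary, with the Euclidean distance.
\end{itemize}
Tori, spheres and balls are examples. The points $X_i$ have law $\nu$. The letters
$C$ and $c$ denote positive constants that depend only on the space and may change
from line to line, and $n$ is always large enough in terms of the space.

A \emph{monotone property} $\cP$ is a family of graphs on $\{1,\ldots,n\}$ that is
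closed under isomorphism and under adding edges, and that contains the complete graph
but not the empty one. Its \emph{hitting radius} is
\[
T=T(\cX)=\min\{r:\nRG\in\cP\}.
\]
The function $p(r)=\pr(T\le r)$ is continuous, since $T$ is one of the distances
$\dist(X_i,X_j)$. For $0<\epsilon<1$ let $r_\epsilon$ be the least $r$ with
$p(r)=\epsilon$. For $\epsilon<1/2$ put
\[
w_\epsilon=\log\frac{r_{1-\epsilon}}{r_\epsilon},\qquad
\lambda=n\,r_{1/2}^{\,d},\qquad
\omega(x)=\frac1{\log n}\,\log\Big(2+\frac{\log n}{x}\Big).
\]
So $w_\epsilon$ is the \emph{relative width} of the window, and $\lambda$ has the
order of the mean degree at the threshold. The following is our main result.

\begin{thm}\label{thm:main}
For every smooth space there are $C,c>0$ such that, for all large $n$, every monotone
property and every $n^{-c}\le\epsilon<1/2$,
\[
w_\epsilon\le C\log(1/\epsilon)\,\omega(\lambda).
\]
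\end{thm}

For fixed $\epsilon$, the bound is $O(1/\log n)$ when $\lambda=\Omega(\log n)$, and
$O(\log\log n/\log n)$ when $\lambda=\Theta(1)$.

\begin{cor}\label{cor:tight}
The following hold for every monotone property in a smooth space.
\begin{enumerate}
\item If $\lambda\le A\log n$, then for some $C_A$ depending only on $A$ and the space,
\[
\pr\big(|nT^d-\lambda|>C_A\,t\big)\le2e^{-t}\qquad(1\le t\le c\log n).
\]
If $\lambda=o(\log n)$, then $nT^d-\lambda\to0$ in probability.
\item For fixed $\epsilon$ we always have $w_\epsilon=O(1)$, and $w_\epsilon=o(1)$
if $\lambda\ge n^{-o(1)}$.
\end{enumerate}
\end{cor}

By Proposition~\ref{prop:known}, neither the scale nor the exponential tail in item~1
can be improved. The next result shows that the function $\omega$ is the right one
in every smooth space, and that corners cannot be allowed.

\begin{prop}\label{prop:optimal}
\begin{enumerate}
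\item In every smooth space and for every $2\le k\le\log n$, the property of
containing a clique of size $k$ has $w_{1/4}\ge c/k$ and $\omega(\lambda)\le C/k$.
\item For uniform points in the square $[0,1]^2$ and a large enough constant $\beta$,
the property of having minimum degree at least $\lceil\beta\log n\rceil$ has
$\lambda=\Theta(\log n)$ and $w_{1/4}=\Omega(1/\sqrt{\log n})$.
\end{enumerate}
\end{prop}

We make no claim of optimality when $\lambda/\log n\to\infty$.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the other two
statements in Section~\ref{sec:cor}.

As in~\cite{FK96}, the factor $\log n$ comes from an influence inequality of the type
proved in~\cite{BKKKL92}. The difficulty is that $p'(r)$ does not control the effect
of adding or resampling a point. It only controls the effect of \emph{deforming} the
configuration. The main new step (Lemmata~\ref{lem:cut} and~\ref{lem:slab}) bounds
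the entropy that a region contributes to the property by the cost of deformations at
all scales. The number of scales that matter is $\log(2+\lambda^{-1}\log n)$.

Several ingredients have antecedents. Recursive stretching of boxes comes from
matching theory~\cite{AKT84,GRK05}, and random dissections from~\cite{Aro98}.
Measure-preserving maps of bounded distortion are the main tool of~\cite{Nar26}.
Derivatives serve as influences in~\cite{KMS12}, and averaging over shifts in order
to make influences small goes back to~\cite{BKS03}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

After some preparation we prove five lemmata, and then combine them into a
differential inequality for $p$. Fix $\cP$, and fix $r>0$ at which $p$ is
differentiable. We may assume that $r$ is at most the diameter of $\cM$. Write
\[
f=\one\{T\le r\},\qquad \kappa=rp'(r),\qquad L=\log n,\qquad
W=\log\Big(2+\frac L{nr^d}\Big),
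\]
and note that $W\ge\log2$. Also let $b=\lfloor n^{1/(20d)}\rfloor$.

\paragraph{Entropy.}
Let $h(x)=-x\log x-(1-x)\log(1-x)$. Since $h(x)\le x\log(e/x)$,
\begin{equation}\label{eq:h}
h(x)\le7Lx+n^{-5}\qquad(0\le x\le1).
\end{equation}
For a $\{0,1\}$-valued $F$ and a $\sigma$-field $\cA$, the conditional entropy is
$H(F\mid\cA)=\ex h(\ex[F\mid\cA])$. It equals the minimum of
$\ex[-F\log\varphi-(1-F)\log(1-\varphi)]$ over $\cA$-measurable $\varphi\in[0,1]$.
For another $\{0,1\}$-valued $F'$ it satisfies
\begin{equation}\label{eq:fano}
H(F\mid\cA)\le H(F'\mid\cA)+h(\pr(F\ne F')).
\end{equation}
For a random variable $\psi\in[0,1]$, put $\cE(\psi)=h(\ex\psi)-\ex h(\psi)$. This is
$\operatorname{Ent}(\psi)+\operatorname{Ent}(1-\psi)$, where
$\operatorname{Ent}(\psi)=\ex[\psi\log\psi]-\ex\psi\log\ex\psi$. Hence $\cE$ is convex
in $\psi$, and it is subadditive: if $\psi$ is a function of independent variables,
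then $\cE(\psi)$ is at most the sum, over these variables, of the expectation of
$\cE$ taken in that variable alone \cite[Chapter~4]{BLM13}.

We use three published inequalities, in which the constants are absolute.
\begin{itemize}
\item[(K)] (Keller~\cite[Section~3.1]{Kel11}.) Let $F$ be a $\{0,1\}$-valued function
of independent random vectors $Y_1,\ldots,Y_b$, and let $I_a=H(F\mid Y_{-a})$, where
$Y_{-a}$ denotes all of them except $Y_a$. If $\max_aI_a\le\delta\le1/4$, then
$\sum_aI_a\ge c\,\var(F)\log(1/\delta)$.
\item[(T)] (Talagrand~\cite{Tal93}.) Give $\{0,1\}^m$ the product measure with bias
$q\in[1/3,2/3]$, and let $A$ be a set such that the smaller of the measures of $A$
and its complement is $t>0$. If $s(x)$ counts the neighbours of $x$ outside $A$, then
$\ex[\one_A\sqrt s\,]\ge c\,t\sqrt{\log(1/t)}$.
\item[(C)] (Kannan, Lov\'asz and Simonovits~\cite{KLS95}; Bobkov~\cite{Bob99}.) If
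$\xi,\xi'$ are independent with the same log-concave density, supported on a set of
diameter $D$, then $\ex|G(\xi)-G(\xi')|\le CD\,\ex|\nabla G(\xi)|$ for Lipschitz $G$.
\end{itemize}
Keller states (K) for variables that are uniform on $[0,1]$. The version above
follows by writing each $Y_a$ as a function of such a variable.

\paragraph{Rings.}
Let $\cir=\real/\mathbb Z$. A \emph{ring} is a smooth embedding into $\cM$ of
$\cir\times[-3,3]^{d-1}$, or of $\cir\times[-3,3]^{d-2}\times[0,3]$ with the face
$x_d=0$ sent into $\partial\cM$, under which $\nu$ becomes a constant multiple of
Lebesgue measure. We identify points with their coordinates and write $|x-y|$ for
the flat distance. Let $R_\sigma$ be the part of the ring where $|x_i|\le\sigma$ for
all $i\ge2$. The set $R_2$ lies in the interior of $R_3$ relative to $\cM$.

Every point of $\cM$ is the origin of some ring. Indeed, take an embedded circle
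through the point, with trivial normal bundle, and lying in $\partial\cM$ if the
point does. (A small circle works, except at boundary points when $d=2$, where we
take the boundary component.) Choose tubular or collar coordinates
$(x_1,y_2,\ldots,y_d)$ around it, in which $\nu$ has density $\rho$. Replace $y_d$ by
$\int_0^{y_d}\rho(x_1,y_2,\ldots,y_{d-1},s)\,ds$, which makes the density constant.
Then restrict to a thin tube and rescale the last $d-1$ coordinates. By compactness
we may fix finitely many rings such that the relative interiors of their sets $R_1$
cover $\cM$. Call these sets $U_1,\ldots,U_N$.

\begin{lem}\label{lem:rings}
Let $\cA_j$ be generated by the indices and positions of the points outside $U_j$.
Then $\var(f)\le C\sum_j\ex\var(f\mid\cA_j)$.
\end{lem}
\begin{proof}
Let $P_j$ be the orthogonal projection on $L^2(\nu)$ that replaces a function by its
average on $U_j$ and leaves it unchanged elsewhere. Let $u$ have mean zero. Since
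$\cM$ is connected, the $U_j$ are linked by intersections of positive measure.
Comparing the averages of $u$ along these intersections gives
$\|u\|^2\le C\sum_j\|u-P_ju\|^2$.

Put $u_0=u$ and $u_j=P_ju_{j-1}$. As $u_j$ is in the range of $P_j$, we have
$\|u-P_ju\|\le\|u-u_j\|\le\sum_i\|u_{i-1}-u_i\|$. Hence
\[
\|u\|^2\le C\sum_i\|u_{i-1}-u_i\|^2=C\big(\|u\|^2-\|u_N\|^2\big).
\]
So $\Pi=P_N\cdots P_1$ has norm $\gamma<1$ on functions of mean zero. It also fixes
constants and preserves means, so $\Pi^{\otimes n}$ has norm at most $\gamma$ on the
functions of mean zero in $L^2(\nu^n)$. For $\bar f=f-\ex f$, telescoping gives
\[
(1-\gamma)\|\bar f\|\le\|\bar f-\Pi^{\otimes n}\bar f\|
\le\sum_j\|\bar f-P_j^{\otimes n}\bar f\|.
\]
Finally, $P_j^{\otimes n}f=\ex[f\mid\cA_j]$.
\end{proof}

From now on we work in one of these rings. Choose $\sigma$ uniformly in $[1,2]$,
independently of $\cX$, and put $R=R_\sigma$. Let $\cO$ be generated by $\sigma$ and
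by the indices and positions of the points outside $R$. Given $\cO$, the points in
$R$ are independent and uniform. Since $R\supseteq R_1$, the term of
Lemma~\ref{lem:rings} that belongs to this ring is at most $\ex\var(f\mid\cO)$.

\paragraph{Deformations.}
The function $T$ is symmetric in the points. It is Lipschitz, because moving every
point by at most $s$ changes it by at most $2s$. Almost surely the distances between
points are positive and distinct. Their order is then locally constant, so near $\cX$
we have $T=\dist(X_u,X_v)$ for one \emph{pivotal pair} $u,v$.

On $R_3$ the distance $\dist(x,y)$ is comparable to $|x-y|$. If $x$ and $y$ move with
velocities $z$ and $z'$, then for almost every pair it changes at a rate of at most
$C(|z-z'|+|z|\,|x-y|)$. The first term is the Lipschitz bound for the motion
$(0,z'-z)$. For the motion $(z,z)$, the Lipschitz bound suffices when $|x-y|\ge c$.
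Near the diagonal, $\dist^2$ is smooth and vanishes to second order on it, so its
derivative along $(z,z)$ is $O(|z|\,|x-y|^2)$.

For a vector field $V$ on $R$, extended by zero to $\cM$, let
$D_V=\sum_iV(X_i)\cdot\nabla_i$ be the derivative when all points move along $V$. By
the last paragraph, almost surely
\begin{equation}\label{eq:DT}
|D_VT|\le C\big(|V(X_u)-V(X_v)|+T\,|V(X_u)|+T\,|V(X_v)|\big).
\end{equation}
(If one pivotal point is outside $R_3$, this is just the Lipschitz bound.)

To differentiate $f$ we smooth it. For $0<\theta\le r$, let $g$ be the function of
$T$ that equals $1$ on $[0,r]$, equals $0$ on $[r+\theta,\infty)$ and is linear in
between. As $\theta\to0$ we have $g\to f$ pointwise, and
\begin{equation}\label{eq:Dg}
|D_Vg|=\theta^{-1}\one\{r<T<r+\theta\}\,|D_VT|,\qquad
\theta^{-1}\pr(r<T<r+\theta)\to\kappa/r.
\end{equation}

Let $\chi$ indicate that exactly one of $X_u,X_v$ lies in $R$. Then
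\begin{equation}\label{eq:chi}
\ex[\chi\mid\cX]\le CT.
\end{equation}
Indeed, if both points are in $R_3$, then this probability is at most $|X_u-X_v|$.
If one is in $R_2$ and the other is outside $R_3$, then $T\ge c$. In the remaining
cases $\chi=0$.

Suppose that $|V|\le1$ and that $V$ is $A$-Lipschitz on $R$, where $A\ge1$. The field
may depend on $\cX$ and $\sigma$. Then \eqref{eq:DT} gives $|D_VT|\le C(AT+\chi)$, so
by \eqref{eq:Dg} and \eqref{eq:chi},
\begin{equation}\label{eq:cost}
\limsup_{\theta\to0}\ex|D_Vg|\le CA\kappa .
\end{equation}

The next lemma expresses the transfer of one point between two boxes as a
deformation of all the points in them. Let $Q$ be a box whose $i$th side is
$[\alpha,\alpha']$. Cut it orthogonally to $e_i$, somewhere in the middle third of
this side, into a lower part $Q^-$ and an upper part $Q^+$. Define
\[
V_Q^-(x)=(x_i-\alpha)\,e_i\,\one_{Q^-}(x),\qquad
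V_Q^+(x)=(x_i-\alpha')\,e_i\,\one_{Q^+}(x).
\]

\begin{lem}\label{lem:cut}
Let $G$ be a symmetric Lipschitz function, with values in $[0,1]$, of $m$ independent
uniform points of $Q$, where $1\le m\le n$. Let $Z$ be the number of points in $Q^-$,
and let $\cD=\ex|D_{V_Q^-}G|+\ex|D_{V_Q^+}G|$. Then
\[
\cE(\ex[G\mid Z])\le C\cD\qquad\text{and}\qquad
\cE(\ex[G\mid Z])\le C\sqrt{L/m}\;\cD+n^{-8}.
\]
\end{lem}
\begin{proof}
The variable $Z$ is binomial with parameters $m$ and $q\in[1/3,2/3]$. Put
$\pi_k=\pr(Z=k)$ and $\psi(k)=\ex[G\mid Z=k]$. For $1\le k\le m$, let $\psi^*(k)$ be
the mean of $G$ when $k-1$ points are uniform in $Q^-$, $m-k$ are uniform in $Q^+$,
and one is uniform on the cut. Integrating by parts in the $i$th coordinate of each
point, and using the symmetry of $G$,
\begin{align*}
\ex[D_{V_Q^-}G\mid Z=k]&=k\,(\psi^*(k)-\psi(k)),\\
\ex[D_{V_Q^+}G\mid Z=k-1]&=(m-k+1)\,(\psi^*(k)-\psi(k-1)).
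\end{align*}
Since $k\pi_k=\frac q{1-q}(m-k+1)\pi_{k-1}$, eliminating $\psi^*(k)$ yields
\begin{equation}\label{eq:transfer}
\sum_{k=1}^mk\pi_k\,|\psi(k)-\psi(k-1)|\le2\cD.
\end{equation}

Let $t_k=\min\{\pr(Z\ge k),\pr(Z<k)\}$. The indicator of $\{\psi(Z)>s\}$ is a function
of the indicators of $\{Z\ge k\}$, taken over those $k$ for which $s$ lies between
$\psi(k-1)$ and $\psi(k)$. By the convexity of $\cE$ and the subadditivity of Shannon
entropy,
\begin{equation}\label{eq:layers}
\cE(\psi(Z))\le\int_0^1h\big(\pr(\psi(Z)>s)\big)\,ds
\le\sum_{k=1}^mh(t_k)\,|\psi(k)-\psi(k-1)|.
\end{equation}

Apply (T) to the set of vectors with at least $k$ ones and to its complement. It
shows that both $\sqrt k\,\pi_k$ and $\sqrt{m-k+1}\,\pi_{k-1}$ are at least
$c\,t_k\sqrt{\log(1/t_k)}$. One of $k$ and $m-k+1$ is at least $m/2$, so
$k\pi_k\ge c\sqrt m\,t_k\sqrt{\log(1/t_k)}$. Therefore
\[
h(t_k)\le Ct_k\log(1/t_k)\le C\,k\pi_k\sqrt{\log(1/t_k)/m}.
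\]
As $t_k\ge3^{-m}$, the first claim follows from \eqref{eq:transfer} and
\eqref{eq:layers}. For the second claim, use $\log(1/t_k)\le10L$ when
$t_k\ge n^{-10}$, and $h(t_k)\le n^{-9}$ otherwise.
\end{proof}

For $t\in\cir$, let $S_t$ be the \emph{slab} of points of $R$ with $x_1\in[t,t+4/b]$.
Let $\cO_t\supseteq\cO$ be generated by $\sigma$ and by the indices and positions of
the points outside $S_t$. We measure the influence of the slab by the
$\cO$-measurable random variable
\[
J(t)=\ex\big[h(\ex[f\mid\cO_t])\bigm|\cO\big],\qquad\text{and we put}\qquad
\bar J=\int_{\cir}J(t)\,dt .
\]

\begin{lem}\label{lem:slab}
We have $b\,\ex\bar J\le CW\kappa+n^{-5}$.
\end{lem}
\begin{proof}
Choose $t$ uniformly in $\cir$, independently of $\cX$ and $\sigma$. Dissect the box
$S_t$ recursively: each box is cut orthogonally to a longest side, at an independent
uniform point of the middle third of that side. We refer to $\sigma$, $t$ and the
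dissection as the \emph{auxiliary choices}. They are independent of $\cX$. Give each
box $Q$ of the dissection the weight
\[
a(Q)=\min\Big\{1,\sqrt{L/(n\nu(Q))}\Big\}.
\]

\begin{pt}
We first show that
\begin{equation}\label{eq:chain}
\ex h(\ex[g\mid\cO_t])\le\ex h(g)+2n^{-6}
+C\,\ex\sum_Qa(Q)\big(|D_{V_Q^-}g|+|D_{V_Q^+}g|\big).
\end{equation}
Fix the auxiliary choices. Let $\cF_j$ be generated by $\cO_t$ and the numbers $m_Q$
of points in the boxes $Q$ of generation $j$, and let $g_j=\ex[g\mid\cF_j]$. The
diameters of the boxes tend to zero, and $g$ is symmetric and Lipschitz, so
$g_j\to g$. Hence
\[
\ex h(g_0)-\ex h(g)=\sum_{j\ge0}\big(\ex h(g_j)-\ex h(g_{j+1})\big).
\]
The $j$th term is the expectation of $\cE(g_{j+1})$ computed given $\cF_j$. Given
$\cF_j$, the function $g_{j+1}$ depends only on the independent binomial variables
$m_{Q^-}$, one for each box $Q$ of generation $j$. By subadditivity, the $j$th term is
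at most a sum of one term for each such $Q$.

We bound the term of $Q$ by Lemma~\ref{lem:cut}. There $G$ is the average of $g$ over
the points in the other boxes, given their counts in generation $j+1$. By Jensen's
inequality, $\ex\cD\le\ex|D_{V_Q^-}g|+\ex|D_{V_Q^+}g|$.

If $n\nu(Q)<100L$, then $a(Q)\ge1/10$ and we use the first bound of the lemma.
Otherwise, Chernoff's inequality gives $m_Q\ge n\nu(Q)/2$ outside an event of
probability at most $n^{-12}$. We then use the second bound, and the trivial bound
$\cE\le1$ on the exceptional event. There are at most $n^2$ boxes of this second kind,
so the errors add up to at most $2n^{-6}$. This proves \eqref{eq:chain}.
\end{pt}

\begin{pt}
Fix $x,y\in\cM$ with $\dist(x,y)\le2r$, and write
\[
\Gamma(Q)=\sum_{V\in\{V_Q^-,V_Q^+\}}\big(|V(x)-V(y)|+r|V(x)|+r|V(y)|\big).
\]
We claim that, on average over the auxiliary choices,
\begin{equation}\label{eq:cross}
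\ex\sum_Qa(Q)\Gamma(Q)\le CrW/b .
\end{equation}
Only boxes that contain $x$ or $y$ contribute, and by symmetry it suffices to treat
those that contain $x$. They exist only if $x\in S_t$, which has probability at most
$4/b$.

For $\ell\in\{4,2,1,\frac12,\ldots\}$, say that a box has \emph{class} $\ell$ if its
longest side is in $(\ell/2,\ell]$. Two cuts shrink a side by a factor less than
$1/2$, so at most $2d$ boxes of class $\ell$ contain $x$. A side is cut only when it
is longest, so every side of a box of class $\ell$ is at least $\min\{\ell/6,4/b\}$.
For such a box we always have $\Gamma(Q)\le C\ell$. If $x$ and $y$ lie in the same
part $Q^\pm$, then also $\Gamma(Q)\le Cr$.

The probability that $x\in S_t$ and $y\notin S_t$ is at most $Cr$. This follows from
the argument for \eqref{eq:chi} and from the uniform choice of $t$. Next, given that
a box of class $\ell'$ contains both points, its cut separates them with probability
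at most $Cr/\ell'$. Summing over $\ell'\ge\ell$, the probability that both points lie
in $S_t$ and are separated by the cut of a box of class at least $\ell$ is at most
$Cr/(b\ell)$. Consequently
\[
\ex\sum_{Q\ni x\text{ of class }\ell}\Gamma(Q)
\le C\min\Big\{\frac\ell b,\ \frac rb+\ell r\Big\}.
\]

There are $O(L)$ classes with $\ell>1/b$, and their boxes have
$a(Q)\le C\sqrt{Lb^d/n}$. Together they contribute at most $rn^{-1/3}\le r/b$. For
$\ell\le1/b$ we have $a(Q)\le C\min\{1,(\ell_0/\ell)^{d/2}\}$, where
$\ell_0=(L/n)^{1/d}$. These classes contribute at most
\[
\frac Cb\sum_\ell\min\{\ell,r\}\,\min\{1,(\ell_0/\ell)^{d/2}\}.
\]
In this sum, the terms with $\ell\le r$ and those with $\ell\ge\ell_0$ are bounded by
geometric series of total $O(r)$. There are $O(W)$ other terms, each at most $r$.
This proves \eqref{eq:cross}.
\end{pt}

To finish, condition on $\cX$ and apply \eqref{eq:cross} to the pivotal pair. By
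\eqref{eq:DT} and \eqref{eq:Dg}, the last term of \eqref{eq:chain} has upper limit at
most $CW\kappa/b$ as $\theta\to0$. By bounded convergence, $\ex h(g)\to0$ and the
left side of \eqref{eq:chain} tends to $\ex\bar J$.
\end{proof}

Lemma~\ref{lem:slab} bounds the total influence of the slabs. We now show that no
single slab is influential, even after conditioning on $\cO$. This takes the place of
a symmetry assumption.

\begin{lem}\label{lem:rotate}
There is an $\cO$-measurable $J^*$ such that $J(t)\le J^*$ for all $t$, and
\[
\ex J^*\le Cb^{-1/2}LW\kappa+2n^{-5}.
\]
\end{lem}
\begin{proof}
Let $\Phi_s$ add $s$ to the first coordinate of every point in $R$ and fix the other
points. It preserves the law of $\cX$ given $\cO$, and it is the flow of
$V=e_1\one_R$. Hence $\ex|g-g\circ\Phi_s|\le s\,\ex|D_Vg|$ for $s\ge0$. By
\eqref{eq:cost}, the variable $\eta_s=\pr(f\ne f\circ\Phi_s\mid\cO)$ satisfies
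$\ex\eta_s\le Cs\kappa$.

The rotation takes $S_t$ onto $S_{t+s}$. So, given $\cO$, the conditional entropy of
$f\circ\Phi_s$ with respect to $\cO_t$ is $J(t+s)$. By \eqref{eq:fano} we get
$J(t)\le J(t+s)+h(\eta_s)$. Averaging over $0\le s\le b^{-1/2}$ gives
\[
J(t)\le J^*:=b^{1/2}\bar J+b^{1/2}\int_0^{b^{-1/2}}h(\eta_s)\,ds .
\]
The bound on $\ex J^*$ follows from Lemma~\ref{lem:slab} and \eqref{eq:h}.
\end{proof}

\begin{lem}\label{lem:kkl}
We have $\ex\var(f\mid\cO)\le CW\kappa/L+n^{-3}$.
\end{lem}
\begin{proof}
The number $m$ of points in $R$ is at least $cn$, outside an event of probability at
most $e^{-cn}$. We discard that event and condition on $\cO$.

\emph{Independent blocks.} Order the points in $R$ by their first coordinate, taken
in $[0,1)$. Let $k_a=\lfloor am/b\rfloor$. For $1\le a<b$ let $\xi_a$ be the first
coordinate of the point of rank $k_a$, and put $\xi_0=0$ and $\xi_b=1$. For
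$1\le a\le b$, \emph{block} $a$ consists of the points with ranks in $(k_{a-1},k_a]$.
Let $Y_a$ list these points, after the interval $[\xi_{a-1},\xi_a]$ has been mapped
affinely onto $[0,1]$ in the first coordinate.

By the standard properties of uniform order statistics,
$\xi=(\xi_1,\ldots,\xi_{b-1})$ and $Y_1,\ldots,Y_b$ are independent. The density of
$\xi$ is proportional to a product of non-negative powers of the spacings
$\xi_a-\xi_{a-1}$, so it is log-concave. Since $f$ and $g$ are symmetric, they are
functions of $(\xi,Y)$. Let
\[
\Lambda=\{\xi:|\xi_a-a/b|\le n^{-1/3}\text{ for all }a\}.
\]
Chernoff's inequality gives $\pr(\xi\notin\Lambda\mid\cO)\le n^{-10}$.

\emph{Freezing $\xi$.} Let $\xi'$ be an independent copy of $\xi$ conditioned to lie
in $\Lambda$. Put $f'=f(\xi',Y)$ and $\eta=\pr(f\ne f'\mid\cO,\xi')$. We have
$\partial g/\partial\xi_a=D_{V_a}g$, where $V_a=\tau_a(x_1)e_1\one_R$ and $\tau_a$ is
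the piecewise linear function that equals $1$ at $\xi_a$ and vanishes outside
$(\xi_{a-1},\xi_{a+1})$. For $\xi\in\Lambda$ the field $V_a$ is $2b$-Lipschitz on $R$.
The convex set $\Lambda$ has diameter at most $2\sqrt b\,n^{-1/3}$.

Apply (C) on $\Lambda$ for fixed $\cO$ and $Y$, take expectations, and use
\eqref{eq:cost} for each of the $b-1$ fields. Letting $\theta\to0$ gives
\begin{equation}\label{eq:eta}
\ex\eta\le Cb^{5/2}n^{-1/3}\kappa+n^{-10}\le Cn^{-1/4}\kappa+n^{-10}.
\end{equation}

\emph{Influences.} Condition also on $\xi'$, so that $f'$ is a function of
$Y_1,\ldots,Y_b$. Let $I_a=H(f'\mid Y_{-a})$. By independence and \eqref{eq:fano},
\[
I_a=H(f'\mid\xi,Y_{-a})\le H(f\mid\xi,Y_{-a})+h(\eta).
\]
Take $t\in[(a-3)/b,(a-2)/b]$, read modulo $1$. If $\xi\in\Lambda$, then block $a$ lies
in $S_t$, so $(\xi,Y_{-a})$ determines the set of points outside $S_t$. By the
symmetry of $f$, it then determines $\ex[f\mid\cO_t]$. In the variational formula for
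$H(f\mid\xi,Y_{-a})$, take $\varphi=\ex[f\mid\cO_t]$ if $\xi\in\Lambda$ and
$\varphi=1/2$ otherwise. This shows that $H(f\mid\xi,Y_{-a})\le J(t)+n^{-10}$.

Put $\zeta=h(\eta)+n^{-10}$. Averaging over the permitted values of $t$, we obtain
\[
\max_aI_a\le J^*+\zeta,\qquad\sum_aI_a\le b\bar J+b\zeta .
\]
If $\max_aI_a\le b^{-1/4}$, then (K) bounds the variance of $f'$ by
$CL^{-1}\sum_aI_a$. Otherwise this variance is at most $1\le b^{1/4}\max_aI_a$. The
conditional variances of $f$ and $f'$ differ by at most $\eta$. Thus in both cases
\[
\var(f\mid\cO)\le CL^{-1}b\bar J+b^{1/4}J^*+Cb\zeta+\eta .
\]
By \eqref{eq:h} and \eqref{eq:eta}, $\ex\zeta\le CLn^{-1/4}\kappa+2n^{-5}$. Taking
expectations and using Lemmata~\ref{lem:slab} and~\ref{lem:rotate},
\[
\ex\var(f\mid\cO)\le C\Big(\frac WL+b^{-1/4}LW+bLn^{-1/4}\Big)\kappa+n^{-3}.
\]
The first term in the bracket dominates the other two.
\end{proof}

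We can now complete the proof of Theorem~\ref{thm:main}. Since $W/L=\omega(nr^d)$,
Lemmata~\ref{lem:rings} and~\ref{lem:kkl} show that for almost every $r>0$,
\begin{equation}\label{eq:diff}
p(r)(1-p(r))\le C\,\omega(nr^d)\,rp'(r)+Cn^{-3}.
\end{equation}
On $[r_\epsilon,r_{1-\epsilon}]$ the left side is at least $\epsilon/2$, so it absorbs
the last term when $\epsilon\ge1/n$. On the same interval
$nr^d\ge\lambda e^{-dw_\epsilon}$, and therefore
$\omega(nr^d)\le\omega(\lambda)+dw_\epsilon/L$. Divide \eqref{eq:diff} by $rp(1-p)$
and integrate. As $\log(p/(1-p))$ is non-decreasing, the integral of its derivative is
at most its increment, and we get
\[
w_\epsilon\le C\Big(\omega(\lambda)+\frac{dw_\epsilon}L\Big)\log\frac1\epsilon .
\]
If $\epsilon\ge n^{-c}$ with $c$ small enough, the term in $w_\epsilon$ on the right is
at most $w_\epsilon/2$. The theorem follows.\qed

\section{Proofs of Corollary~\ref{cor:tight} and Proposition~\ref{prop:optimal}}\label{sec:cor}

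We continue to write $L=\log n$.

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Apply Theorem~\ref{thm:main} with $\epsilon=e^{-t}$. With probability at least
$1-2e^{-t}$ we have $|\log(nT^d/\lambda)|\le x$, where $x=Ct\,\omega(\lambda)$. Put
$y=\lambda/L$. If $t\le cL$ with $c$ small, then $e^x\le(2+1/y)^{1/2}$, and so
\[
|nT^d-\lambda|\le\lambda xe^x\le Ct\;y\,(2+1/y)^{1/2}\log(2+1/y).
\]
The function of $y$ on the right is bounded on $(0,A]$ and tends to $0$ with $y$. This
proves item~1.

A graph in $\cP$ has at least one edge, so $1/2\le Cn^2r_{1/2}^{\,d}$. Hence
$\lambda\ge c/n$ and $\omega(\lambda)=O(1)$. If $\lambda\ge n^{-o(1)}$, then
$\omega(\lambda)=o(1)$. This proves item~2.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
\emph{Item 1.} A clique of size $k$ contains a vertex of degree at least $k-1$, so
\[
\frac12\le n\binom{n-1}{k-1}\big(Cr_{1/2}^{\,d}\big)^{k-1}
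\le n\Big(\frac{C\lambda}{k-1}\Big)^{k-1}.
\]
Thus $\lambda\ge c(k-1)(2n)^{-1/(k-1)}$. Since $k\le L$, this gives
$\omega(\lambda)\le C/k$. By the pigeonhole principle we also have
$T\le C(k/n)^{1/d}=o(1)$.

Around each point of $\cM$, take a small ball or half-ball $U$ centred at the origin
of a ring. In $U$ we can write $\dist(x,y)^2=\langle B(x,y)(x-y),x-y\rangle$, with $B$
smooth and positive definite. So if $U$ is small enough, then for every $\delta>0$ the
map $x\mapsto e^{-2\delta}x$ multiplies distances in $U$ by at most $e^{-\delta}$.
Cover $\cM$ by the relative interiors of finitely many such sets. Every set of small
enough diameter lies in one of them.

Let $E_U(r)$ be the event that $U$ contains $k$ points at pairwise distances at most
$r$. Keep each point in $U$ independently with probability $e^{-2d\delta}$, and
multiply the survivors by $e^{-2\delta}$. The result has the same law as the set of
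points in $e^{-2\delta}U$. A given clique survives with probability $e^{-2dk\delta}$,
and therefore $\pr(E_U(e^{-\delta}r))\ge e^{-2dk\delta}\pr(E_U(r))$. For small $r$ it
follows that
\[
p(r)-p(e^{-\delta}r)\le\sum_U\pr\big(E_U(r)\setminus E_U(e^{-\delta}r)\big)\le Ck\delta .
\]
Taking $r=r_{3/4}$ and $\delta=w_{1/4}$ gives $w_{1/4}\ge c/k$.

\emph{Item 2.} Let $k=\lceil\beta L\rceil$, and define $s$ by $\pi ns^2/4=k$. Here $T$
is the largest distance from a point to its $k$th nearest neighbour. For $\beta$
large, Chernoff's inequality and a union bound show that a.a.s.\ the following hold.
\begin{itemize}
\item Every point has $k$ others within distance $1.1s$.
\item Every point at distance more than $2s$ from all corners has $k$ others within
distance $0.9s$. (At least half of this disc lies in the square.)
\item Some point is within $0.01s$ of the origin, and fewer than $k$ points are within
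$0.96s$ of the origin.
\end{itemize}
Hence a.a.s.\ $0.95s\le T\le1.1s$, so $\lambda=\Theta(L)$, and the maximum defining $T$
is attained within $2s$ of a corner.

Let $Z$ be the union of the four quarter-discs of radius $5s$ at the corners. For a
configuration in $Z$, let $T'$ be the largest distance from a point within $2s$ of a
corner to its $k$th nearest neighbour in the configuration. Then a.a.s.\
$T'(\cX\cap Z)=T$.

For $0<\delta\le k^{-1/2}$, obtain $\cX'$ by contracting the points in the four
quarter-discs of radius $5se^\delta$ towards their corners, by the factor
$e^{-\delta}$. Then a.a.s.\ $T'(\cX')=e^{-\delta}T$. Both $\cX\cap Z$ and $\cX'$ consist
of a binomial number of independent uniform points of $Z$, with means $100k$ and
$100ke^{2\delta}$. Their laws are therefore at total variation distance
$O(\delta\sqrt k)$, and
\[
p(e^\delta r)-p(r)\le O(\delta\sqrt k)+o(1)
\]
uniformly in $r$ and $\delta$. If $w_{1/4}\le k^{-1/2}$, take $r=r_{1/4}$ and
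$\delta=w_{1/4}$. In either case $w_{1/4}=\Omega(k^{-1/2})$.
\end{proof}

\end{document}
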